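\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{alg}[theo]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}

\title{The toroidal $n$-queens problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T(n)$ be the number of placements of $n$ non-attacking queens on the
$n\times n$ toroidal chessboard. Bowtell and Keevash proved that
$T(n)=((1+o(1))n\ee^{-3})^n$ for $n\equiv1,5\bmod 6$, confirming a conjecture
of Luria. We give a short proof whose only outside tools are the
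Azuma--Hoeffding inequality and basic properties of entropy. The main step is
to build an absorber that imitates a circuit for adding binary numbers. It is
efficient enough to complete the output of a single random greedy process, so
no iterative absorption is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The toroidal $n$-queens problem}

A \emph{toroidal $n$-queens configuration} is a set of $n$ squares
$(x,y)\in\Z_n^2$ on which each of $x$, $y$, $x+y$ and $x-y$ takes every value
exactly once. Write $T(n)$ for the number of these. Their study goes back to
P\'olya~\cite{polya}, who proved in 1918 that they exist precisely when
$n\equiv1,5\bmod6$, in which case the line $y=2x$ is an example. Rivin, Vardi
and Zimmermann~\cite{rvz} conjectured that $\log T(n)=\Theta(n\log n)$ for these
$n$. Luria~\cite{luria} used entropy to prove
$T(n)\le((1+o(1))n/\ee^3)^n$, and conjectured that this is the truth. The
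matching lower bound is the main result of Bowtell and Keevash~\cite{bk}.

\begin{theo}[\cite{bk,luria}]\label{thm_main}
As $n\to\infty$ with $n\equiv1,5\bmod6$, we have
\[
T(n)=\left((1+o(1))\frac{n}{\ee^3}\right)^n.
\]
\end{theo}

We give a self-contained proof of Theorem~\ref{thm_main}, in which the $o(1)$
term is $O(n^{-1/500})$. No result of~\cite{bk} is used. We do not consider the
classical board, for which see~\cite{bk,ls,simkin}.

\subsection{A hypergraph reformulation}\label{sec_reform}

Let $\ell_1,\ell_2,\ell_3,\ell_4$ be the linear forms $x$, $y$, $x+y$, $x-y$ on
$\Z_n^2$. Take four disjoint copies $V_1,\dots,V_4$ of $\Z_n$, let $V$ be their
union, and write $[a]_i$ for the copy of $a$ in $V_i$. The hypergraph $\cT$ has
vertex set $V$ and, for each square $q\in\Z_n^2$, the edge
\[
e(q):=\{[\ell_1(q)]_1,\ [\ell_2(q)]_2,\ [\ell_3(q)]_3,\ [\ell_4(q)]_4\}.
\]
Then $T(n)$ counts the perfect matchings of $\cT$. For odd $n$ any two of the
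forms are a coordinate system for $\Z_n^2$, which gives the following.

\begin{fact}\label{fact_pair}
If $n$ is odd, then any two vertices in different parts lie in exactly one
edge. In particular each vertex lies in $n$ edges, and these are otherwise
disjoint.
\end{fact}

\subsection{Strategy overview}

As in~\cite{bk}, a random greedy process supplies the right number of
almost-perfect matchings, and the difficulty is to complete them. The absorber
of~\cite{bk} can do this once all uncovered vertices have coordinates of
absolute value at most $n^{10^{-5}}$. The longest part of that proof moves the
uncovered vertices into this window. It passes through $\Theta(\log n)$ nested
weighted hypergraphs, using a pseudorandom matching theorem, a reweighting
procedure and parity corrections.

We avoid all of this by showing that \emph{every} small set $R$ has an absorber
of size $O(|R|\log^2n)$ (Theorem~\ref{thm_abs}). We can then take $R$ to be a
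random set, and move the uncovered vertices into $R$ in one greedy step. To
build the absorber, we give each vertex a value in an abelian group so that
edges sum to zero. A single zero-sum set $S$ has an absorber of size
$O(|S|\log n)$, but $R$ has too many zero-sum subsets to treat separately. So we
take a circuit that adds up, in binary, the values in a subset of $R$, and we
represent its wires by sets of vertices. Each possible state of a gate becomes
a zero-sum set, and only these sets need absorbers.

This circuit is the new ingredient, and the remaining ideas have the following
sources. The plan of reserve, absorber, regularisation and almost-perfect
matching is that of the refined absorption method of Delcourt and
Postle~\cite{dp}, in the form used by Keevash~\cite{short}. In the language
of~\cite{dp}, Lemma~\ref{lem_circuit} constructs a refiner.
Lemma~\ref{lem_lattice} is a version of the bounded integral decomposition lemma
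of~\cite[Section~4.3]{bk}, which also rests on second differences and binary
expansions. Lemma~\ref{lem_single} eliminates cancelling pairs of edges as
in~\cite[Section~4.1]{bk} and~\cite{short}. Lemma~\ref{lem_weights} plays the
role of the boost lemma of Glock, K\"uhn, Lo and Osthus~\cite{gklo}, and our
analysis of the greedy process is a crude form of that of Bennett and
Bohman~\cite{bb}. The way the circuit adds is the standard carry-save method of
computer arithmetic (see~\cite{wallace}).

For the three forms $x$, $y$, $x+y$ (semi-queens), absorbers for arbitrary small
zero-sum sets were built by M\"uyesser and Pokrovskiy~\cite{mp}, using
distributive absorption. There is no quadratic condition in that setting. Other
related devices are Montgomery's addition structure~\cite{mont} and the use of
sorting networks as templates in~\cite{klop}.

\subsubsection*{Organisation}
Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_structure}
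contains the algebra. We build the absorber in Section~\ref{sec_absorber}. In
Section~\ref{sec_count} we count matchings and prove Theorem~\ref{thm_main}.
Section~\ref{sec_conc} records a further consequence.

\section{Definitions, notation and preliminaries}\label{sec_prelim}

From now on $n$ is odd and sufficiently large, and all implied constants are
absolute. We write $x=a\pm b$ for $|x-a|\le b$. A set of vertices is
\emph{balanced} if it meets the four parts equally, and \emph{matchable} if it
is a disjoint union of edges. We identify vertices and sets of vertices with
their indicator vectors in $\Z^V$, and write $|z|$ for the sum of the absolute
values of the entries of $z\in\Z^V$. For a multiset $M$ of edges, let
$\partial M:=\sum_{e\in M}e$. We write $z\sim_t z'$ if $z-z'$ is a sum of at
most $t$ terms $\pm e$ with $e$ an edge.

\begin{lemma}[Azuma--Hoeffding inequality, see \cite{as}]\label{lem_azuma}
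If $X_0,\dots,X_m$ is a martingale with $|X_i-X_{i-1}|\le c$ for all $i$, then
$\mathbb{P}(|X_m-X_0|\ge t)\le2\exp(-t^2/(2mc^2))$ for all $t>0$.
\end{lemma}

\section{Structural properties of the toroidal hypergraph}\label{sec_structure}

\subsection{Cubes}

Let $u_1=(0,1)$, $u_2=(1,0)$, $u_3=(1,-1)$ and $u_4=(1,1)$ be the directions in
which a queen moves. Then $u_j$ generates the kernel of $\ell_j$, and for
$i\ne j$ the number $\ell_j(u_i)\in\{-1,1,2\}$ is a unit of $\Z_n$. Given a
square $q$ and $t_1,\dots,t_4\in\Z_n$, put
\[
q_I:=q+\sum_{i\in I}t_iu_i\qquad\text{for }I\subseteq\{1,2,3,4\}.
\]
The edges $e(q_I)$ and $e(q_{I\cup\{j\}})$ have the same vertex in $V_j$, so we
have the following.

\begin{fact}\label{fact_cube}
For $j\in J\subseteq\{1,2,3,4\}$, the vector
$\sum_{I\subseteq J}(-1)^{|I|}e(q_I)$ vanishes on $V_j$.
\end{fact}

\subsection{The lattice of $\cT$}

Let $\Gamma$ be the abelian group with generators $g_1,\dots,g_7$ and relations
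$g_1+g_2+g_3+g_4=0$ and $ng_5=ng_6=ng_7=0$. Thus for integers $s_1,\dots,s_7$,
\begin{equation}\label{eq_zero}
\sum_k s_kg_k=0\quad\Longleftrightarrow\quad
s_1=s_2=s_3=s_4\ \text{ and }\ n\mid s_5,s_6,s_7.
\end{equation}
Define a homomorphism $\phi:\Z^V\to\Gamma$ by
\begin{align*}
\phi([a]_1)&=g_1-ag_5-ag_6-2a^2g_7, & \phi([a]_3)&=g_3+ag_5+a^2g_7,\\
\phi([a]_2)&=g_2-ag_5+ag_6-2a^2g_7, & \phi([a]_4)&=g_4+ag_6+a^2g_7.
\end{align*}
Call $z$ \emph{zero-sum} if $\phi(z)=0$. Every edge is zero-sum; for the
coefficient of $g_7$ this is the identity $(x+y)^2+(x-y)^2=2x^2+2y^2$. Hence
every matchable set is zero-sum. Conversely, a zero-sum vector is a short signed
sum of edges.

\begin{lemma}\label{lem_lattice}
If $z\in\Z^V$ is zero-sum, then $z\sim_{O(|z|\log n)}0$.
\end{lemma}

\begin{proof}
Let $B_i(a,b):=[a+b]_i-[a]_i-[b]_i+[0]_i$ and $B:=B_3$. Note that $B$ is
symmetric and $\phi(B(a,b))=2ab\,g_7$. Apply Fact~\ref{fact_cube} at $q=(0,0)$,
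first with $J=\{1,2\}$ and $(t_1,t_2)=(b,a)$, and then with $J=\{1,2,4\}$ and
$(t_1,t_2,t_4)=(a,a',b/2)$. This gives
\begin{align}
B_4(a,-b)&\sim_4-B(a,b),\label{eq_move}\\
B(a+a',b)&\sim_8B(a,b)+B(a',b).\label{eq_add}
\end{align}
It follows by induction on the positive integer $b$ that, for all $a$,
\begin{equation}\label{eq_mult}
B(a,b)\sim_{32\log_2b}B(ab,1).
\end{equation}
Indeed, the case $b=1$ is trivial, and if $b=2c+\epsilon$ with $c\ge1$ and
$\epsilon\in\{0,1\}$ then
\begin{align*}
B(a,b)&\sim_{16}2B(a,c)+\epsilon B(a,1)\sim_8B(2a,c)+\epsilon B(a,1)\\
&\sim_{32\log_2c}B(2ac,1)+\epsilon B(a,1)\sim_8B(ab,1).
\end{align*}

Now let $r:=|z|$. Subtract multiples of the edges $e(a,0)$ from $z$ to make it
vanish on $V_1$. The result is still zero-sum, so its entries on $V_2$ add up to
zero. We can therefore clear $V_2$ with the edges $e(0,b)$ without disturbing
$V_1$. Thus $z\sim_{O(r)}z_3+z_4$, where $z_i$ is supported on $V_i$ and
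$|z_i|=O(r)$.

Since $z_3+z_4$ is zero-sum, \eqref{eq_zero} shows that each $z_i$ has the form
$\sum_{j=1}^s[a_j]_i-\sum_{j=1}^s[a'_j]_i$ with $s=O(r)$ and
$\sum_j a_j=\sum_j a'_j$ in $\Z_n$. Apply the telescoping identity
\[
\sum_{j=1}^s[a_j]_i=[a_1+\dots+a_s]_i+(s-1)[0]_i
-\sum_{j=2}^sB_i(a_1+\dots+a_{j-1},\,a_j)
\]
to both sums. The first two terms cancel, so $z_i$ is a signed sum of $O(r)$
vectors $B_i(a,b)$. By \eqref{eq_move} and \eqref{eq_mult} we can replace each
of these by a vector $\pm B(c,1)$, and by \eqref{eq_add} we can merge the
results. Hence $z\sim_{O(r\log n)}B(c,1)$ for a single $c\in\Z_n$. Applying
$\phi$ gives $2c=0$, so $c=0$. As $B(0,1)=0$, we are done.
\end{proof}

We also need many disjoint sets with a prescribed value of $\phi$.

\begin{lemma}\label{lem_value}
If $z\in\Z^V$ and $F\subseteq V$ satisfy $|F|+9|z|<n$, then there is a set
$P\subseteq V\setminus F$ with $|P|\le9|z|$ and $\phi(P)=\phi(z)$.
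\end{lemma}

\begin{proof}
Write $z$ as a sum of $|z|$ terms $\pm v$. For any edge $e\ni v$ we have
$\phi(e\setminus\{v\})=-\phi(v)$. So we may replace each positive term by three
negative terms, and then each negative term $-v$ by a triple $e\setminus\{v\}$.
By Fact~\ref{fact_pair} there are $n$ disjoint candidates for each triple, so we
can greedily choose the triples to avoid $F$ and each other. Let $P$ be their
union.
\end{proof}

\section{The absorber}\label{sec_absorber}

In this section we prove the following theorem.

\begin{theo}\label{thm_abs}
Let $R\subseteq F\subseteq V$ with $|R|\le n/\log^4n$ and $|F|\le n/100$. Then
there is a set $A\subseteq V\setminus F$ of size $O(|R|\log^2n)$ such that
$A\cup L$ is matchable for every zero-sum $L\subseteq R$.
\end{theo}

\subsection{Absorbing a single set}

\begin{lemma}\label{lem_single}
Let $S\subseteq F\subseteq V$, where $S$ is zero-sum, $|S|\le n/\log^2n$ and
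$|F|\le n/50$. Then there is a set $A_S\subseteq V\setminus F$ of size
$O(|S|\log n)$ such that $A_S$ and $A_S\cup S$ are both matchable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_lattice} there are multisets $M^+$ and $M^-$, with
$t=O(|S|\log n)$ edges in total, such that
\begin{equation}\label{eq_diff}
\partial M^+=\partial M^-+S.
\end{equation}
Call a vertex \emph{old} if it lies in $F$ or in one of these $t$ edges. We
modify $M^\pm$ in steps, preserving \eqref{eq_diff} and the property that each
vertex that is not old lies in at most one edge of $M^-$. Each step will reduce
the sum of the entries of $\partial M^-$ at old vertices, and will use at most
$25$ new vertices. So there are at most $4t$ steps, and the set $Z$ of vertices
that are old or have been used always satisfies $|Z|\le|F|+104t\le n/40$.

Suppose that an old vertex $v\in V_i$ lies in some $e^-\in M^-$. By
\eqref{eq_diff} it also lies in some $e^+\in M^+$. If $e^+=e^-$, delete one copy
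of this edge from each multiset. Otherwise $e^+=e(q)$ and $e^-=e(q+t_iu_i)$ for
some square $q$ and $t_i\ne0$. Choose the other three parameters $t_j\in\Z_n$
independently and uniformly at random, and consider the sixteen edges $e(q_I)$.
Their vertices are $[\ell_j(q_I)]_j$ for the $32$ pairs $(j,I)$ with
$j\notin I$. The seven pairs with $I\subseteq\{i\}$ give the vertices of
$e^+\cup e^-$. In each of the other $25$, some random parameter appears with a
unit coefficient, so the vertex is uniformly distributed in its part. Likewise,
distinct pairs $(j,I)$ and $(j,I')$ give the same vertex with probability $1/n$,
unless $I\triangle I'=\{i\}$, in which case they never do. Since
$25|Z|+\binom{25}2<n$, we can fix the parameters so that these $25$ vertices are
distinct and lie outside $Z$. Let $C$ be the set of them. Then
\[
\sum_{|I|\text{ even}}e(q_I)=\sum_{|I|\text{ odd}}e(q_I)=C+e^++e^--v.
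\]
Replace $e^-$ in $M^-$ by the seven even edges other than $e^+$, and replace
$e^+$ in $M^+$ by the seven odd edges other than $e^-$. This adds $C-v$ to both
$\partial M^+$ and $\partial M^-$, so it is a step of the required kind.

When no step is possible, $\partial M^-$ is the indicator vector of a set $A_S$
of at most $100t$ vertices, none of them old. By \eqref{eq_diff},
$\partial M^+$ is the indicator vector of $A_S\cup S$. So both sets are
matchable.
\end{proof}

\subsection{The addition circuit}

\begin{lemma}\label{lem_circuit}
Let $R$ and $F$ be as in Theorem~\ref{thm_abs}, and let $m:=|R|$. Then there are
a set $W\subseteq V\setminus F$ and a family $\cS$ of zero-sum subsets of
$R\cup W$ such that
\begin{enumerate}
\item[(i)] $|W|$ and $\sum_{S\in\cS}|S|$ are both $O(m\log n)$, and
\item[(ii)] for every zero-sum $L\subseteq R$, the set $L\cup W$ has a partition
into members of $\cS$.
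\end{enumerate}
\end{lemma}

We first describe the construction. For $v\in R$ write
$\phi(v)=\sum_ka_k(v)g_k$ with integers $a_k(v)$, where $a_k(v)\in\{0,1\}$ for
$k\le4$ and $0\le a_k(v)<n$ for $k\ge5$.

Start with $W$ and $\cS$ empty. To \emph{create a token of type $(k,j)$} means
to choose disjoint sets $P$ (the \emph{token}) and $\bar P$ (its \emph{partner})
outside $F\cup W$ with
\[
\phi(P)=2^jg_k,\qquad\phi(\bar P)=-2^jg_k,
\]
add their vertices to $W$, add the zero-sum set $P\cup\bar P$ to $\cS$, and
declare $P$ \emph{active}. We find these sets using Lemma~\ref{lem_value}. For
$k\le4$ they have size $O(2^j)$, as $\phi([0]_k)=g_k$. For $k\ge5$ they have
size $O(1)$, as $n$ is odd and
\[
\phi([a]_3-[-a]_3)=2ag_5,\qquad\phi([a]_4-[-a]_4)=2ag_6,\qquad
\phi(B_3(a,1))=2ag_7.
\]

\begin{alg}\label{alg_circuit}
\leavevmode

\textbf{Step 1 (input).} For each $v\in R$, create one token of type $(k,j)$
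whenever $2^j$ occurs in the binary expansion of $a_k(v)$. Add to $\cS$ the
union of $\{v\}$ and the partners of these tokens.

\textbf{Step 2 (addition).} For each $k$, and for $j=0,1,2,\dots$ in turn,
repeat the following while at least two tokens of type $(k,j)$ are active.
Deactivate three of them, or two if there are only two. Create a token $P_0$ of
type $(k,j)$ and a token $P_1$ of type $(k,j+1)$. Add to $\cS$ every zero-sum
set that is a union of some of $\bar P_0$, $\bar P_1$ and the tokens just
deactivated.

\textbf{Step 3 (output).} There is now at most one active token of each type
$(k,j)$; call it $P_{k,j}$. Add the following sets to $\cS$, whenever the tokens
involved exist:
\begin{enumerate}
\item[(a)] $P_{1,j}\cup P_{2,j}\cup P_{3,j}\cup P_{4,j}$, for each $j$;
\item[(b)] the union of the $P_{k,j}$ for which $2^j$ occurs in the binary
expansion of $cn$, for each $k\in\{5,6,7\}$ and each integer $1\le c\le m$.
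\end{enumerate}
\end{alg}

\begin{proof}[Proof of Lemma~\ref{lem_circuit}]
Every set added to $\cS$ is zero-sum. To prove (i), fix $k$ and let $m_j$ be the
number of active tokens of type $(k,j)$ when Step~2 reaches this type. The loop
for this type runs $\lfloor m_j/2\rfloor$ times, so at most $3m_j/2$ tokens of
the type are ever created. We have $m_0\le m$. If $k\le4$ then
$m_{j+1}\le m_j/2$, so $m_j\le2^{-j}m$. If $k\ge5$ then $m_{j+1}\le m+m_j/2$, so
$m_j\le2m$, and moreover $m_{j+1}\le m_j/2$ once $2^j\ge n$. In both cases only
$O(\log n)$ types occur, and the tokens of any one type and their partners have
total size $O(m)$. Hence $|W|=O(m\log n)=o(n)$ throughout, which justifies each
use of Lemma~\ref{lem_value}. Step~3(b) adds at most $3m$ sets, each of size
$O(\log n)$, and every vertex lies in $O(1)$ of the other members of $\cS$. This
proves (i).

For (ii), fix a zero-sum $L\subseteq R$ and put $s_k:=\sum_{v\in L}a_k(v)$. We
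claim that the following holds after Step~1 and after each run of the loop in
Step~2.
\begin{itemize}
\item[$(*)$] $L\cup W$ has a partition into members of $\cS$ and active tokens
such that $\sum_j2^jr_{k,j}=s_k$ for each $k$, where $r_{k,j}$ is the number of
parts that are tokens of type $(k,j)$.
\end{itemize}
After Step~1 we use the following parts. For $v\in L$, take the tokens created
for $v$, and the union of $\{v\}$ with their partners. For $v\in R\setminus L$,
take $P\cup\bar P$ for each token $P$ created for $v$.

Now consider one run of the loop. Suppose that $r$ of the tokens being
deactivated are parts of the current partition, and write
$r=\epsilon_0+2\epsilon_1$ with $\epsilon_0,\epsilon_1\in\{0,1\}$. Merge these
$r$ parts and the sets $\bar P_i$ with $\epsilon_i=1$ into a single part (which
is empty if $r=0$). It is zero-sum, so it belongs to $\cS$. For $i=0,1$, add the
part $P_i$ if $\epsilon_i=1$, and the part $P_i\cup\bar P_i$ otherwise. This
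preserves $(*)$, and proves the claim.

At the end of Step~2 every $r_{k,j}$ is $0$ or $1$. So $P_{k,j}$ is a part
exactly when $2^j$ occurs in the binary expansion of $s_k$. As $L$ is zero-sum,
\eqref{eq_zero} shows that $s_1=s_2=s_3=s_4$ and that $s_5,s_6,s_7$ are
multiples of $n$; these are at most $mn$. The parts that are tokens can
therefore be grouped into sets added in Step~3.
\end{proof}

\subsection{Building and using the absorber}

\begin{proof}[Proof of Theorem~\ref{thm_abs}]
Take $W$ and $\cS$ from Lemma~\ref{lem_circuit}. Apply Lemma~\ref{lem_single} to
each $S\in\cS$ in turn, choosing $A_S$ to avoid $F$, $W$ and all earlier sets
$A_{S'}$. The size hypotheses hold by Lemma~\ref{lem_circuit}(i), and
$A:=W\cup\bigcup_{S\in\cS}A_S$ has size $O(|R|\log^2n)$. Given a zero-sum
$L\subseteq R$, let $\cS'\subseteq\cS$ be a partition of $L\cup W$. Then
$A\cup L$ is the disjoint union of the matchable sets $A_S\cup S$ for
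$S\in\cS'$ and $A_S$ for $S\in\cS\setminus\cS'$.
\end{proof}

\section{The random greedy count}\label{sec_count}

Put $K:=\lceil n^{0.99}\rceil$. The next theorem counts almost-perfect matchings
that avoid an arbitrary small balanced set.

\begin{theo}\label{thm_count}
Let $U\subseteq V$ have $N=(1-\delta)n$ vertices in each part, where
$\delta\le10^{-3}$. Then the number of matchings of size $N-K$ inside $U$ is at
least
\[
(n/\ee^3)^n\exp\big(-O((\delta n+K)\log n)\big).
\]
\end{theo}

\subsection{Regularising the degrees}

\begin{lemma}\label{lem_weights}
For $U$ as in Theorem~\ref{thm_count}, the edges $e\subseteq U$ can be given
weights $w(e)=1\pm300\delta$ so that the total weight at each vertex of $U$ is
exactly $n$.
\end{lemma}

\begin{proof}
Let $X$ be the space of functions $h:V\to\mathbb{R}$ that vanish outside $U$ and
have the same sum on each of the four parts. Denote this common sum by
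$n\bar h$, and give $X$ the supremum norm. For $h\in X$ and an edge $e$, let
$w_h(e):=\sum_{u\in e}h(u)-3\bar h$. Define a linear map $\Psi:X\to X$ by
\[
(\Psi h)(v):=\frac1n\sum_{e:\ v\in e\subseteq U}w_h(e).
\]
Here $\Psi h\in X$ because its sum on any part is
$\frac1n\sum_{e\subseteq U}w_h(e)$. By Fact~\ref{fact_pair}, the sum of $w_h(e)$
over \emph{all} edges $e\ni v$ is $nh(v)+3n\bar h-3n\bar h=nh(v)$. If $v\in U$
then at most $3\delta n$ of these edges are not inside $U$, and each has
$|w_h(e)|\le7\|h\|$. Hence $\|\Psi h-h\|\le21\delta\|h\|$. So $\Psi$ is
injective, and therefore bijective. Choose $h$ with $\Psi h=1$ on $U$. Then
$\|h\|\le2$, so $h=1\pm42\delta$ on $U$ and $\bar h=1\pm43\delta$. Take
$w:=w_h$.
\end{proof}

\subsection{Details of the process}

\begin{proof}[Proof of Theorem~\ref{thm_count}]
Take $w$ from Lemma~\ref{lem_weights} and let $U_N:=U$. For $k=N,N-1,\dots,K+1$,
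choose an edge inside $U_k$ with probability proportional to its weight, and
delete its vertices to obtain $U_{k-1}$. Thus $U_k$ has $k$ vertices in each
part. For every $v\in U$, deleted or not, let $d_k(v)$ be the total weight of
the edges $e\ni v$ with $e\setminus\{v\}\subseteq U_k$. Put
\[
D_k:=n(k/N)^3,\qquad\eta_k:=n^{-1/3}(N/k)^{16},\qquad Y_k(v):=d_k(v)/D_k.
\]
Then $Y_N(v)=1$, and for $K\le k\le N$ we have $D_k\ge n^{0.97}$ and
$n^{-1/3}\le\eta_k\le n^{-1/6}$. We \emph{abort} on reaching $U_k$ if
$|Y_k(v)-1|>\eta_k$ for some $v\in U$. We first show that this is unlikely.

Fix $v$, and condition on a history that reaches $U_k$ without aborting, where
$k>K$. The edges inside $U_k$ have total weight $(1\pm\eta_k)kD_k$. If $e$ is
counted by $d_k(v)$, then those that meet $e\setminus\{v\}$ have total weight
$3(1\pm\eta_k)D_k-O(1)$, because only $e$ contains two vertices of this triple.
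So the next edge meets $e\setminus\{v\}$ with probability $(3\pm7\eta_k)/k$, and
the conditional expectation of $Y_{k-1}(v)$ is
\[
Y_k(v)\Big(1-\frac{3\pm7\eta_k}k\Big)\Big(1-\frac1k\Big)^{-3}
=Y_k(v)\pm\frac{8\eta_k}k.
\]
By Fact~\ref{fact_pair}, one step destroys at most three of the edges counted by
$d_k(v)$. Hence $|Y_{k-1}(v)-Y_k(v)|=O(1/D_k+1/k)=O(n^{-0.97})$.

Subtract from each increment of $Y(v)$ its conditional expectation, and take
increments to be zero after an abort. The partial sums form a martingale with at
most $n$ steps, each of size $O(n^{-0.97})$. By Lemma~\ref{lem_azuma}, a given
partial sum exceeds $n^{-1/3}/2$ in absolute value with probability
$\exp(-\Omega(n^{1/4}))$. So with probability at least $1/2$ this happens for no
$v$ and no $k$. In that case, for each $k$ that is reached and every $v$,
\[
|Y_k(v)-1|\le\frac{n^{-1/3}}2+\sum_{j=k+1}^N\frac{8\eta_j}j\le\eta_k,
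\]
since $\sum_{j>k}j^{-17}\le k^{-16}/16$. Thus the process finishes without
aborting with probability at least $1/2$.

Any one run that does not abort has probability at most
\[
\prod_{k=K+1}^N\frac{1+300\delta}{(1-\eta_k)kD_k}
\le\ee^{O(\delta n+K)}\prod_{k=K+1}^N\frac1{kD_k}.
\]
Each matching arises from at most $(N-K)!\le\prod_{k=K+1}^Nk$ runs. So there are
at least $\ee^{-O(\delta n+K)}\prod_{k=K+1}^ND_k$ matchings. The theorem follows,
as $N-K=n-(\delta n+K)$ and
\[
\prod_{k=K+1}^ND_k\ge n^{N-K}\Big(\frac{N!}{N^N}\Big)^3\ge n^{N-K}\ee^{-3n}.
\qedhere
\]
\end{proof}

\subsection{Proof of the main result}\label{sec_main}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_main}]
As $n\equiv1,5\bmod6$, the edges $e(x,2x)$ form a perfect matching, so $V$ is
zero-sum.

Form $R$ by including each vertex independently with probability
$p:=n^{-1/400}$. By Fact~\ref{fact_pair}, for each vertex $v$ the number of
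edges $e\ni v$ with $e\setminus\{v\}\subseteq R$ is binomial with mean $p^3n$.
By Lemma~\ref{lem_azuma} and a union bound, we can fix $R$ so that each of these
numbers is at least $p^3n/2>12K$, and $R$ has at most $2pn$ vertices in each
part. Add vertices to its smaller parts to make $R$ balanced.

Take $A$ from Theorem~\ref{thm_abs} with $F=R$. The case $L=\emptyset$ shows
that $A$ is matchable, so it is balanced and zero-sum. Thus
Theorem~\ref{thm_count} applies to $U:=V\setminus(R\cup A)$ with
$\delta=O(p\log^2n)$. It gives at least $((1-O(n^{-1/500}))n/\ee^3)^n$ matchings
$M$ inside $U$, each missing $4K$ vertices of $U$.

Given such an $M$, cover the missed vertices $v$ one at a time by disjoint edges
$e\ni v$ with $e\setminus\{v\}\subseteq R$. This is possible because at most
$12K$ vertices of $R$ are ever used, and each rules out at most one edge at $v$.
Let $L$ be the set of unused vertices of $R$. It is obtained from $V$ by
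removing $A$ and some disjoint edges, so it is zero-sum. Hence $A\cup L$ is
matchable, and $M$ extends to a perfect matching of $\cT$. The edges of this
perfect matching that lie inside $U$ are exactly those of $M$, so different $M$
give different perfect matchings.
\end{proof}

For completeness we include Luria's argument~\cite{luria} for the upper bound.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_main}]
Let $Q$ be a uniformly random configuration. Independently, give the rows $x$
independent uniform labels $\tau_x\in[0,1]$. Let $Z_x$ count the squares in row
$x$ that are not attacked by a queen of $Q$ in a row with a larger label. Reveal
the rows in decreasing order of label. The chain rule for entropy, averaged over
the labels, gives $\log T(n)\le\sum_x\E\log Z_x$.

An empty square in row $x$ has one queen on its column and one on each of its
diagonals. By Fact~\ref{fact_pair} these three queens are distinct, and none is
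in row $x$. Therefore
\[
\E(Z_x\mid Q,\ \tau_x=t)=1+(n-1)t^3\le n(t+n^{-1/3})^3.
\]
Jensen's inequality now yields
\[
\frac{\log T(n)}n\le\log n+3\int_0^1\log(t+n^{-1/3})\,dt
=\log n-3+O(n^{-1/3}\log n).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec_conc}

Glock, Munh\'a Correia and Sudakov~\cite{gms} proved that on the classical board
any set of at most $cn$ non-attacking queens can be completed, for some constant
$c>0$. Our absorber can avoid any small set of vertices, so we obtain the
toroidal analogue with no further work.

\begin{prop}
For large $n\equiv1,5\bmod6$, every matching $M_0$ in $\cT$ with at most
$10^{-4}n$ edges extends to a perfect matching.
\end{prop}

\begin{proof}
Let $F_0$ be the set of vertices covered by $M_0$. Follow the proof of the lower
bound in Section~\ref{sec_main}, choosing $R$ inside $V\setminus F_0$. The
binomial variables now have mean at least $p^3(n-|F_0|)\ge0.99p^3n$, which is
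still enough. Apply Theorem~\ref{thm_abs} with $F=F_0\cup R$, and
Theorem~\ref{thm_count} with $U=V\setminus(F_0\cup R\cup A)$, for which
$\delta\le10^{-4}+o(1)$. Any one of the resulting matchings extends, as before,
to a matching that covers exactly $V\setminus F_0$.
\end{proof}

For toroidal semi-queens, Eberhard, Manners and Mrazovi\'c~\cite{emm} determined
the number of configurations up to a factor $1+o(1)$. Our argument loses a
factor $\exp(O(n^{1-1/500}))$, and an estimate of that accuracy for $T(n)$ seems
to require different methods.

\end{document}
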